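# The syntactic complexity of star-free languages is $n!\,e^{\Theta(\sqrt n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest aperiodic semigroup of transformations of $n$ points has $n!\,e^{\Theta(\sqrt n)}$ elements. This number is the syntactic complexity of star-free languages. The previous upper bound, $(n+1)^{n-1}$, exceeds it by a factor $e^{n-o(n)}$. More generally, the largest transformation semigroup of degree $n$ whose subgroups have no alternating composition factor of degree greater than $k$ has $n!\,e^{\Theta(\sqrt{kn})}$ elements, uniformly for $4\le k\le n$. In particular, excluding any one finite group reduces syntactic complexity from $n^n$ to $n!\,e^{O(\sqrt n)}$.

## 1. Introduction

Let $\mathcal T_n$ be the semigroup of all maps of $V=\{1,\dots,n\}$ to itself. If the minimal automaton of a regular language has $n$ states, its syntactic semigroup is a subsemigroup of $\mathcal T_n$. The size of this semigroup is the *syntactic complexity* of the language. The syntactic complexity of a class of languages is the maximum of this size over the class, as a function of $n$.

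Brzozowski and Ye [7] asked whether syntactic complexity can be bounded from properties of a language or of its automaton. Their conjectures on ideals have since been proved [6], and the suffix-free and bifix-free cases are also settled [5, 14].

A central remaining case is that of star-free languages (see the survey [2]). By Schützenberger's theorem [13], these are the languages whose syntactic semigroups are *aperiodic*, meaning that all their subgroups are trivial. Let $a(n)$ be the largest size of an aperiodic subsemigroup of $\mathcal T_n$.

### Previous results

- The best upper bound I know of is $a(n)\le(n+1)^{n-1}=n!\,e^{n-O(\log n)}$. It counts all maps with no nontrivial cycle; see Brzozowski, Li and Liu [3].
- The maps with $f(x)\le x$ for all $x$ give $a(n)\ge n!$. The largest known examples are the semiconstant tree semigroups of Brzozowski and Szykuła [4], who also found $a(4)=47$ by enumeration.
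- For the much smaller class of generalized definite languages, Iván and Nagy-György [9] proved the upper bound $n((n-1)!-(n-3)!)$.

### New results

For a semigroup $S\subseteq\mathcal T_n$ and a nonempty set $A\subseteq V$, let
$$G_A=\{f|_A: f\in S,\ f(A)=A\}\cup\{\mathrm{id}_A\}$$
be the permutation group that $S$ induces on $A$. Put
$$\rho(S)=\max_A |G_A|^{1/|A|}\ \ge 1.$$

**Theorem 1.** *There is an absolute constant $C$ such that every semigroup $S\subseteq\mathcal T_n$ satisfies*
$$|S|\le n!\,\exp\big(C\sqrt{\rho(S)\,n}\big).$$

**Theorem 2.** *For all $n$,*
$$n!\,e^{\sqrt n/46-1}\le a(n)\le n!\,e^{C\sqrt n}.$$
*The same bounds hold for the syntactic complexity of star-free languages.*

**Theorem 3.** *For $4\le k\le n$, let $M_k(n)$ be the largest size of a subsemigroup of $\mathcal T_n$ in which no subgroup has a composition factor $\mathrm{Alt}(m)$ with $m>k$. Then*
$$n!\,e^{\sqrt{kn}/46-1}\le M_k(n)\le n!\,e^{C\sqrt{kn}}.$$

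Thus, for fixed $\varepsilon>0$ and large $n$, a semigroup with more than $n!\,e^{\varepsilon n}$ elements involves an alternating group of degree $\Omega(\varepsilon^2n)$. For languages we obtain a general answer to the question of Brzozowski and Ye.

**Corollary 4.** *Let $\mathcal L$ be a class of regular languages. Suppose some finite group is not a quotient of a subgroup of any syntactic semigroup of a language in $\mathcal L$. Then $\mathcal L$ has syntactic complexity at most $n!\,e^{O(\sqrt n)}$. If $\mathcal L$ also contains the star-free languages, its syntactic complexity is $n!\,e^{\Theta(\sqrt n)}$.*

For example, this applies to the languages whose syntactic semigroups have only solvable subgroups.

The upper bounds are the main contribution. Our lower-bound example for Theorem 2 is a subsemigroup of one in [4], so Theorem 2 shows that those constructions are optimal up to the constant multiplying $\sqrt n$. We do not determine that constant.

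### Method

Take a uniformly random element of $S$ and reveal some of its values. The conditional laws of the individual values form a stochastic matrix. Lemma A shows that independent samples from this matrix almost extend to elements of $S$. Lemma C shows that if the entropy of the matrix is well above $\log n!$, then the matrix carries many short cycles. Lemma B shows that running many of these cycles in parallel forces some $G_A$ to be large.

Three general techniques come from elsewhere: the chain rule in random order [11], conditioning on random coordinates to reduce correlations [12], and sampling with shared exponential clocks [8]. The proofs of Theorems 1 and 2 use only elementary probability and algebra. Theorem 3 also uses a theorem of Maróti, stated in Section 6.

## 2. Three lemmas and the proof of Theorem 1

Fix a nonempty semigroup $S\subseteq\mathcal T_n$ and write $\rho=\rho(S)$. Logarithms are natural, and $H$ denotes Shannon entropy.

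We identify a partial map $g$ on $V$ with its set of *edges* $(x,g(x))$. It is *extendable* if it is a restriction of an element of $S$. Let $\operatorname{del}(g)$ be the least number of edges whose removal makes $g$ extendable. This number is monotone under inclusion.

A *kernel* is a stochastic matrix $P$ indexed by $V$. Its *excess entropy* is
$$\Phi(P)=\sum_{x,y}P(x,y)\log\frac1{P(x,y)}-(n\log n-n).$$
For $0<\theta\le1$, let $R_\theta(P)$ be the following random partial map. Independently for each $x$, it sends $x$ to $y$ with probability $\theta P(x,y)$, and is undefined at $x$ with probability $1-\theta$. Put
$$D_\theta(P)=\theta^{-1}\,\mathbb E\operatorname{del}(R_\theta(P)).$$

Let $F$ be uniform on $S$. Independently of $F$, let $T$ be a *$p$-random* subset of $V$, which contains each point independently with probability $p$. Define the random kernel
$$P_p(x,y)=\Pr\big(F(x)=y\ \big|\ T,\ F|_{T\setminus\{x\}}\big),$$
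and put $\phi(p)=\mathbb E\,\Phi(P_p)$.

**Lemma A.** *The function $\phi$ is continuous and nonincreasing on $[0,1]$, and*
$$\log|S|=n\log n-n+\int_0^1\phi(p)\,dp.$$
*If $0<2\theta\le p\le\frac12$, then*
$$\mathbb E\,D_\theta(P_p)\le 8\big(\phi(p-2\theta)-\phi(p+2\theta)\big).$$

For $\ell\ge2$, an *$\ell$-packing* in a kernel $P$ is a nonnegative measure $\lambda$ on the sequences $w=(w_r)_{r\in\mathbb Z/\ell}$ of points of $V$ such that
$$\lambda_r(x,y):=\lambda\{w:w_r=x,\ w_{r+1}=y\}\le P(x,y)\qquad\text{for all }r,x,y.$$
We write $|\lambda|$ for its total mass. It has *area at most $\alpha$* if there are numbers $a_x,b_y\ge0$ with
$$\lambda_0(x,y)\le a_xb_y\qquad\text{and}\qquad\Big(\sum_xa_x\Big)\Big(\sum_yb_y\Big)\le\alpha.$$

**Lemma B.** *If $\lambda$ is an $\ell$-packing in $P$ of area at most $\alpha$, and $0<\theta\le1/(2\ell)$, then*
$$|\lambda|\le6\sqrt{\rho\alpha/\theta}+2\ell D_\theta(P).$$

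**Lemma C.** *There is a countable family of integers $\ell_j\ge2$ and reals $\alpha_j>0$, independent of $n$, with*
$$\Sigma:=\sum_j(\ell_j\alpha_j)^{1/3}<\infty$$
*and the following property. Every kernel $P$ on $n$ points has $\ell_j$-packings $\lambda^j$ of area at most $\alpha_jn$ such that*
$$\Phi(P)\le93\sqrt n+4\sum_j|\lambda^j|.$$

**Proof of Theorem 1.** Put $\varepsilon_j=(\ell_j\alpha_j)^{1/3}/(640\,\Sigma\,\ell_j)$. Then
$$\sum_j\ell_j\varepsilon_j=\frac1{640},\qquad\sum_j\sqrt{\alpha_j/\varepsilon_j}=\sqrt{640}\,\Sigma^{3/2}.$$
Let $0<p\le\frac12$. Apply Lemma C, and bound each $|\lambda^j|$ by Lemma B with $\theta=\varepsilon_jp$. For every kernel $P$ this gives
$$\Phi(P)\le C_0\sqrt{\rho n/p}+8\sum_j\ell_jD_{\varepsilon_jp}(P),$$
where $C_0$ is absolute. Take $P=P_p$, take expectations, and use Lemma A:
$$\phi(p)\le C_0\sqrt{\rho n/p}+64\sum_j\ell_j\Big[\phi\big((1-2\varepsilon_j)p\big)-\phi\big((1+2\varepsilon_j)p\big)\Big].\tag{1}$$

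Write $I(v)=\int_0^v\phi$. Since $n!\ge(n/e)^n$, it suffices to prove $I(1)\le8C_0\sqrt{\rho n}$. This is trivial if $\phi(0)\le0$. Otherwise let $2u$ be the largest $p\in[0,1]$ with $\phi(p)\ge0$. Then $I$ is nondecreasing on $[0,2u]$, and
$$I(1)\le I(2u)\le2I(u).$$

The $j$th bracket in (1) is nonnegative. Its integral over $(0,u)$ is
$$\frac{I((1-2\varepsilon_j)u)}{1-2\varepsilon_j}-\frac{I((1+2\varepsilon_j)u)}{1+2\varepsilon_j}\le\frac{4\varepsilon_j}{1-4\varepsilon_j^2}\,I(u)\le5\varepsilon_jI(u).$$
Integrating (1) over $(0,u)$ therefore gives $I(u)\le2C_0\sqrt{\rho n}+\frac12I(u)$. Hence $I(1)\le 2I(u)\le8C_0\sqrt{\rho n}$. ∎

## 3. Proof of Lemma A

Let $h_x(p)$ be the average of $H(F(x)\mid F|_A)$ over a $p$-random subset $A$ of $V\setminus\{x\}$. It is a polynomial in $p$, and it is nonincreasing because conditioning reduces entropy. By definition,
$$\phi(p)=\sum_xh_x(p)-(n\log n-n).$$
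Give the points independent uniform labels in $[0,1]$, and apply the chain rule to $F$ in the order of the labels. Averaging over the labels gives $\log|S|=H(F)=\sum_x\int_0^1h_x(p)\,dp$. This proves the first assertions.

For the last assertion, let $B$ be a $2\theta$-random set independent of $(T,F)$. We construct a partial map $F'$ on $T\cup B$, starting with $F'=F$ on $T\setminus B$ and processing the points $x\in B$ in increasing order. With $T$ and $B$ fixed, consider three laws for the value at $x$ of a uniform element of $S$:

- $\nu_x$, its law given that the element agrees with $F$ on $T\setminus B$;
- $\mu_x=P_p(x,\cdot)$, its law given that the element agrees with $F$ on $T\setminus\{x\}$;
- $\mu'_x$, its law given that the element agrees with $F'$ on $(T\setminus B)\cup\{z\in B:z<x\}$.

Conditionally on $T,B,F$ and all previous choices, draw $F'(x)$ with law $\mu'_x$. At the same time draw $Y_x\in V\cup\{*\}$, which equals $y$ with probability $\mu_x(y)/2$ and equals $*$ with probability $1/2$. Use a maximal coupling of these two laws. The conditional probability that $Y_x\notin\{*,F'(x)\}$ is then
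$$\delta_x=\sum_y\big(\mu_x(y)/2-\mu'_x(y)\big)_+.$$

Given $(T,B)$, the map $F'$ has the same law as $F|_{T\cup B}$. In particular, it is extendable. Given $(T,F)$, the partial map $\{(x,Y_x):x\in B,\ Y_x\ne*\}$ has the law of $R_\theta(P_p)$, because the conditional law of $Y_x$ does not depend on $B$ or on the previous choices. Deleting its edges that disagree with $F'$ makes it extendable. Since $\Pr(x\in B)=2\theta$, we get
$$\mathbb E\,D_\theta(P_p)\le2\sum_x\mathbb E[\delta_x\mid x\in B].\tag{2}$$

For $a,b\ge0$ we have $(a/2-b)_+\le(\sqrt a-\sqrt b)^2$. We also use the standard inequality $\sum_y(\sqrt{\mu(y)}-\sqrt{\nu(y)})^2\le\mathrm{KL}(\mu\|\nu)$, where $\mathrm{KL}$ is relative entropy. With the triangle inequality in $\ell^2$, these give
$$\delta_x\le2\,\mathrm{KL}(\mu_x\|\nu_x)+2\,\mathrm{KL}(\mu'_x\|\nu_x).$$

Fix $T$ and $B$ with $x\in B$. Each of $\mu_x,\mu'_x$ arises by conditioning a uniform element of $S$ on a set of coordinates lying between $T\setminus B$ and $(T\cup B)\setminus\{x\}$. The expectation of each relative entropy is therefore a conditional mutual information, and is at most
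$$H\big(F(x)\mid F|_{T\setminus B}\big)-H\big(F(x)\mid F|_{(T\cup B)\setminus\{x\}}\big).$$
Given $x\in B$, the two sets here are $p'$-random and $p''$-random subsets of $V\setminus\{x\}$, with $p'\ge p-2\theta$ and $p''\le p+2\theta$. Hence
$$\mathbb E[\delta_x\mid x\in B]\le4\big(h_x(p-2\theta)-h_x(p+2\theta)\big).$$
Substituting in (2) completes the proof. ∎

## 4. Proof of Lemma B

Call a bijection $\pi:A\to B$ between subsets of $V$ *reversible* if both $\pi$ and $\pi^{-1}$ are extendable. If $\pi_0,\pi:A\to B$ are reversible, then $\pi_0^{-1}\circ\pi\in G_A$. Thus there are at most $\rho^{|A|}$ reversible bijections from $A$ to $B$.

Independently for each sequence $w$, take a Poisson number of copies of $w$, with mean $\theta\lambda(w)$. A copy is *alone at time $r$* if no other copy has the same $r$th coordinate. Since $\lambda\{w:w_r=x\}\le1$ for all $r$ and $x$, the expected number of copies that are alone at all times is at least
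$$\theta|\lambda|e^{-\theta\ell}\ge\theta|\lambda|/2.$$

Let $g_r$ be the partial map formed by the edges $(w_r,w_{r+1})$ of the copies alone at time $r$. Its values (possibly undefined) at different points are independent, and it contains $(x,y)$ with probability at most $\theta P(x,y)$. So it can be coupled to be a subset of $R_\theta(P)$, and $\mathbb E\operatorname{del}(g_r)\le\theta D_\theta(P)$.

For each $r$, delete $\operatorname{del}(g_r)$ edges from $g_r$ to make it extendable. Keep the copies that are alone at all times and have lost no edge. Each deleted edge eliminates at most one copy, so the number $Z$ of kept copies satisfies
$$\mathbb EZ\ge\theta|\lambda|/2-\ell\theta D_\theta(P).\tag{3}$$

For any $s$ kept copies, each map $w_r\mapsto w_{r+1}$ is an extendable bijection between two $s$-sets. The composition of these maps for $r=1,\dots,\ell-1$ is extendable, because $S$ is a semigroup. That composition is the inverse of $w_0\mapsto w_1$, so the bijection $w_0\mapsto w_1$ is reversible. Different sets of kept copies give different bijections.

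Fix a bijection $\pi:A\to B$ with $|A|=s$. The probability that all its edges occur as pairs $(w_0,w_1)$ of copies is at most
$$\prod_{x\in A}\theta\lambda_0(x,\pi(x))\le\theta^s\prod_{x\in A}a_x\prod_{y\in B}b_y.$$
Summing over $A$, $B$ and the reversible $\pi$ gives
$$\mathbb E\binom Zs\le\frac{(\rho\theta\alpha)^s}{(s!)^2}.$$
Summing over $s\ge0$ gives $\mathbb E\,2^Z\le\exp(2\sqrt{\rho\theta\alpha})$. By Jensen's inequality, $\mathbb EZ\le3\sqrt{\rho\theta\alpha}$. Together with (3), this proves the lemma. ∎

## 5. Proof of Lemma C

This lemma concerns only the kernel $P$. All implied constants in this section are absolute.

### Step 1. An integral formula for the excess entropy

For $t>0$ put
$$N_P(t)=\sum_{x,y}P(x,y)\,e^{-t/P(x,y)},$$
where zero entries contribute zero. This function is continuous, decreasing, and at most $n$. Frullani's integral and direct integration give
$$\log\frac1{nv}=\int_0^\infty\big(e^{-nt}-e^{-t/v}\big)\frac{dt}t,\qquad n=\int_0^\infty\Big(\frac{1-e^{-nt}}t-ne^{-nt}\Big)\frac{dt}t.$$
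Consequently,
$$\Phi(P)=\int_0^\infty\Big(\frac{1-e^{-nt}}t-N_P(t)\Big)\frac{dt}t.\tag{4}$$

Let $t_1$ be the largest number in $(0,1]$ such that $N_P(t)\le3/t$ for all $t\le2t_1$. We claim that the range $t>t_1$ contributes at most $1$ to (4). This is clear if $t_1=1$. If $t_1<1$, then $N_P(2t_1)=3/(2t_1)$, so the contribution is at most
$$\frac1{t_1}-\int_{t_1}^{2t_1}N_P(t)\frac{dt}t\le\frac1{t_1}-\frac{3\log2}{2t_1}<0.$$

### Step 2. Flattening the rows

For each $x$, choose $\tau_x$ so that the numbers
$$Q(x,y)=\min\{2P(x,y),\tau_x\}$$
sum to $1$ over $y$. Then $Q$ is a kernel and $\tau_x\ge1/n$.

In row $x$, the entries with $2P(x,y)<\tau_x$ have total $P$-mass at most $1/2$. Hence $N_P(s)\ge\frac12\sum_xe^{-2s/\tau_x}$. Since $6e^2<45$, it follows that
$$\#\{x:\tau_x\ge s\}\le45/s\qquad(0<s\le2t_1).\tag{5}$$
Integrating, and using $\min\{n,45/s\}\le46n/(1+ns)$, we obtain
$$\sum_x\min\{\tau_x,t\}\le46\log(1+nt)\qquad(0<t\le2t_1).\tag{6}$$

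We also have
$$N_Q(t)\le N_P(t).\tag{7}$$
Indeed, $\psi(v)=ve^{-t/v}$ is convex on $[0,\infty)$. Each entry of row $x$ satisfies either $P\le Q\le\tau_x$ or $Q=\tau_x$. In both cases,
$$\psi(P)-\psi(Q)\ge\psi'(Q)(P-Q)\ge\psi'(\tau_x)(P-Q).$$
The right side sums to zero over the row, which proves (7).

### Step 3. A random map and its first cycle

Let $\xi_x,\xi'_x$ $(x\in V)$ be independent exponential variables of mean $1$, called *clocks*. Put $\xi_{x,y}=\xi_y$ for $y\ne x$, and $\xi_{x,x}=\xi'_x$. Let
$$\eta_x=\min_y\frac{\xi_{x,y}}{Q(x,y)},$$
and let $\gamma(x)$ be the minimizing $y$. We ignore ties, which have probability zero.

For each fixed $x$, the standard property of competing exponentials shows that $\gamma(x)$ has law $Q(x,\cdot)$, that $\eta_x$ is exponential with mean $1$, and that these two variables are independent. The pair is also independent of $\xi_x$, which was not used to define it. The winning clock is
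$$\zeta_x=\xi_{x,\gamma(x)}=Q(x,\gamma(x))\,\eta_x.$$
Therefore
$$\sum_x\Pr(\zeta_x>t)=N_Q(t),\qquad\Pr(\gamma(x)=x,\ \zeta_x\le t)\le\min\{\tau_x,t\}.$$

Let $U_t=\{x:\xi_x\le t\}$. Let $\sigma$ be the least $t$ for which $U_t$ contains a cycle of $\gamma$ of length at least $2$, with $\sigma=\infty$ if there is no such cycle. When $\sigma<\infty$, the cycle completed at time $\sigma$ is unique. Call it the *first cycle*.

Suppose $U_t\ne\emptyset$ and $t<\sigma$. Then some $x\in U_t$ has $\gamma(x)=x$ or $\gamma(x)\notin U_t$. For this $x$, either $\zeta_x>t$, or else $\gamma(x)=x$ and $\zeta_x\le t$. These two events are independent of the event $x\in U_t$, which has probability at most $t$. A union bound, together with (6) and (7), gives
$$1-e^{-nt}-\Pr(\sigma\le t)\le t\big(N_P(t)+46\log(1+nt)\big)\qquad(t\le t_1).$$
Insert this in (4), and use Step 1 and $\log(1+v)\le\sqrt v$:
$$\Phi(P)\le1+92\sqrt n+\int_0^{t_1}\Pr(\sigma\le t)\frac{dt}{t^2}\le93\sqrt n+\mathbb E\big[\sigma^{-1}\mathbf 1_{\sigma\le t_1}\big].\tag{8}$$

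### Step 4. Packings from the first cycle

For $i\in\mathbb Z$ write $K=2^i$ and $t=K/n$. If $t<2t_1$, let $\mathcal E_{i,\ell}$ be the event that $t/2<\sigma\le t$ and the first cycle has length $\ell$. For all other $i$, let $\mathcal E_{i,\ell}$ be empty; the corresponding packings below are then zero. These events cover $\{\sigma\le t_1\}$.

Take an event $\mathcal E\subseteq\mathcal E_{i,\ell}$ and any rule for choosing a starting point $w_0$ on the first cycle. Define
$$\lambda(w)=\frac1{2t}\Pr(\mathcal E\text{ occurs and the first cycle is }w).$$
Then $\lambda_r(x,x)=0$. For $x\ne y$ we have
$$\lambda_r(x,y)\le\frac{\Pr(\xi_x\le t,\ \gamma(x)=y)}{2t}\le\frac{Q(x,y)}2\le P(x,y),\tag{9}$$
and also
$$\lambda_r(x,y)\le t\,\Pr(\mathcal E\mid x,y\in U_t).\tag{10}$$
So $\lambda$ is an $\ell$-packing in $P$, and $\mathbb E[\sigma^{-1}\mathbf 1_{\mathcal E}]\le4|\lambda|$. Moreover, (10) gives the following criterion.

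> $(*)$ If $\Pr(\mathcal E\mid x,y\in U_t)\le q$ for all $x\ne y$, then $\lambda$ has area at most $Kq\,n$.

By (8), it remains to split the events $\mathcal E_{i,\ell}$ into pieces whose packings have area at most $\alpha n$, where the list of pairs $(\ell,\alpha)$ is independent of $n$ and $P$ and satisfies $\sum(\ell\alpha)^{1/3}<\infty$.

### Step 5. Bounding the areas

**Case 1: $i\le0$ or $\ell\ge10K+2$.** We use the whole event $\mathcal E_{i,\ell}$. It requires $|U_t|\ge\ell$, so $(*)$ applies with $q=K^{\ell-2}/(\ell-2)!$. Take $\alpha=Kq$.

For $i\le0$ we have $\alpha\le2^i/(\ell-2)!$. For $i\ge1$ and $\ell\ge10K+2$ we have
$$\alpha\le K(e/10)^{\ell-2}\le\ell e^{2-\ell},$$
and each $\ell$ occurs with fewer than $\ell$ such values of $i$. In both ranges, $\sum(\ell\alpha)^{1/3}$ converges.

**Case 2: $i\ge1$ and $\ell<10K+2$.** We may assume $t<2t_1$. Put $J=10i$. For $0\le r\le i$, let
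$$s_r=2^r/n,\qquad X_r=\{x:\tau_x\ge s_r/(2J)\}.$$
Then $V=X_0\supseteq X_1\supseteq\dots\supseteq X_i$, and $|X_r|\le90J/s_r$ by (5). Let
$$W=\bigcup_{r=0}^i(X_r\cap U_{s_r}).$$
Whether $x\in W$ depends only on $\xi_x$. Thus $|W|$ is a sum of independent indicators, with mean at most $m:=90J(i+1)$. Define the event
$$\mathcal G=\{\eta_z\le J\text{ for all }z\in U_t\}\cap\{|W|\le3m+2\}.$$
We split $\mathcal E_{i,\ell}$ according to whether $\mathcal G$ occurs.

*The piece $\mathcal E_{i,\ell}\setminus\mathcal G$.* Fix $x\ne y$. The event $\eta_z>J$ has probability $e^{-J}$ and is an intersection of lower bounds on independent clocks. Conditioning on the upper bounds $\xi_x,\xi_y,\xi_z\le t$ cannot increase its probability. Also, $\sum_z\Pr(z\in U_t\mid x,y\in U_t)\le K+2$.

The variable $|W\setminus\{x,y\}|$ is independent of $\xi_x$ and $\xi_y$. By the exponential Markov inequality, it exceeds $3m$ with probability at most $e^{(e-1)m-3m}\le e^{-m}$. Hence
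$$\Pr(\mathcal G\text{ fails}\mid x,y\in U_t)\le(K+2)e^{-J}+e^{-m}\le3K^{-13}.$$
By $(*)$ we may take $\alpha=3K^{-12}$. The sum of $(\ell\alpha)^{1/3}$ over $\ell<10K+2$ is $O(K^{-8/3})$, which is summable over $i\ge1$.

*The piece $\mathcal E_{i,\ell}\cap\mathcal G$.* Define the *level* of $x\in U_t$ to be the least $r\ge0$ with $\xi_x\le s_r$. On this piece the following holds.

> $(**)$ If $x\to y$ is an edge of the first cycle and $y$ has level $r$, then $x\in X_r$.

This is trivial for $r=0$. For $r\ge1$ it follows from $s_r/2<\xi_y=Q(x,y)\eta_x\le\tau_xJ$.

The sets $X_r$ are nested. So by $(**)$, every edge of the cycle along which the level does not strictly decrease has its tail in $W$. The level cannot strictly decrease $i+1$ times in a row. Hence this piece is empty unless
$$\ell\le(i+1)(3m+2)=O(i^3),$$
and we include only these values of $\ell$.

Since $\sigma>t/2$, the cycle has a vertex of level $i$. By $(**)$ it therefore meets $X_i$. Choose its starting point so that $w_1\in X_i$. Then (9) and (10) give
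$$\lambda_0(x,y)\le\min\{\tau_x,t\}\cdot\mathbf 1_{y\in X_i}.$$
By (6), the area is at most $46\log(1+K)\cdot90J/t$. This equals $\alpha n$, where $\alpha=O(i^22^{-i})$ depends only on $i$. The sum of $(\ell\alpha)^{1/3}$ over the included $\ell$ is $O(i^52^{-i/3})$, which is summable over $i\ge1$.

In all cases the pairs $(\ell,\alpha)$ were chosen independently of $n$ and $P$. This proves Lemma C and completes the proof of Theorem 1. ∎

## 6. Lower bounds and the remaining proofs

**Proposition 5.** *For $1\le k\le n$ there is a semigroup $S\subseteq\mathcal T_n$ with $|S|\ge n!\,e^{\sqrt{kn}/46-1}$, each of whose subgroups embeds in a direct power of $\mathrm{Sym}(k)$. It is the transition semigroup of a minimal automaton with $n$ states.*

**Proof.** Partition $V$ into intervals, called blocks. Let $S$ consist of the maps that, for every block $B$, send $B$ into $\{1,\dots,\max B\}$ and send at most $k$ points of $B$ into $B$. A point that leaves its block can never return, so $S$ is a semigroup.

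*Subgroups.* A subgroup of $S$ acts faithfully by permutations on the common image $A$ of its elements. No point moves to a later block, so these permutations preserve each set $A\cap B$. Hence $|A\cap B|\le k$ for every block, and the subgroup embeds in a direct power of $\mathrm{Sym}(k)$.

*Size.* Let $b=\lfloor\sqrt{kn/8}\rfloor$. If $b\le1$, take singleton blocks. Then $|S|=n!$, which suffices. Otherwise let the last $\lfloor n/(2b)\rfloor\ge n/(4b)$ blocks have size $b$, and let all other blocks be singletons.

The restrictions of a map to different blocks can be chosen independently. A singleton $\{u\}$ has $u$ choices. Consider a block $B$ of size $b$ with maximum $u>n/2$, and put $\mu=\binom b2/u$. Then $b^2/u\le k/4$ and $\mu\le k/8$.

For a uniform map $B\to\{1,\dots,u\}$, let $Y$ be the number of points sent into $B$. Then $\mathbb E\binom Y2=\mu b^2/u\le\mu k/4$, so
$$\Pr(Y>k)\le\frac{\mu}{2(k+1)}\le\min\Big\{\frac\mu4,\frac1{16}\Big\}.$$
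Thus $B$ has at least $u^be^{-\mu/2}$ choices. On the other hand, $\prod_{x\in B}x\le u^be^{-\mu}$. Each block of size $b$ therefore gains a factor of at least $e^{\mu/2}\ge e^{b(b-1)/(4n)}$ over its share of $n!$. It follows that
$$|S|\ge n!\,e^{(b-1)/16}\ge n!\,e^{\sqrt{kn}/46-1}.$$

*The automaton.* Take $S$ as the alphabet, $n$ as the initial state, and $1$ as the only final state. For $y\le x$, the map sending $x$ to $y$ and all other points to $1$ belongs to $S$. Taking $x=n$ shows that every state is reachable. Taking $y=x>1$ distinguishes $x$ from every other state. So the automaton is minimal. ∎

For the upper bounds we need one observation. A nontrivial group $G_A$ is a homomorphic image of the finite semigroup $M=\{f\in S:f(A)=A\}$. If $e$ is an idempotent in the minimal ideal of $M$, then $eMe$ is a group, and it maps onto $G_A$. So $G_A$ is a quotient of a subgroup of $S$.

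**Proof of Theorem 2.** If $S$ is aperiodic, every $G_A$ is trivial, so $\rho(S)=1$. Apply Theorem 1, and Proposition 5 with $k=1$. The statement about languages follows from Schützenberger's theorem. ∎

**Proof of Theorem 3.** Maróti [10, Corollary 1.5] proved the following. If $k\ge4$, a permutation group of degree $s$ with no composition factor $\mathrm{Alt}(m)$, $m>k$, has order at most $(k!)^{(s-1)/(k-1)}$.

The hypothesis on composition factors passes to quotients, so this bound applies to every $G_A$. Since $k!\le k^{k-1}$, we get $\rho(S)\le k$, and Theorem 1 gives the upper bound.

Every composition factor of a subgroup of a direct power of $\mathrm{Sym}(k)$ has order at most $k!$, so it is not $\mathrm{Alt}(m)$ with $m>k$. Proposition 5 therefore gives the lower bound. ∎

**Proof of Corollary 4.** Choose $k\ge4$ such that the excluded group embeds in $\mathrm{Alt}(k)$. Then no subgroup of a syntactic semigroup of a language in $\mathcal L$ has a composition factor $\mathrm{Alt}(m)$ with $m>k$. Theorem 3 gives the upper bound for $n\ge k$. Theorem 2 gives the lower bound when $\mathcal L$ contains the star-free languages. ∎

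## References

The standard facts about entropy used above can be found in [1].

1. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
2. J. Brzozowski, Towards a theory of complexity of regular languages, arXiv:1702.05024.
3. J. Brzozowski, B. Li and D. Liu, Syntactic complexities of six classes of star-free languages, *J. Autom. Lang. Comb.* 17 (2012). See also arXiv:1109.3381.
4. J. Brzozowski and M. Szykuła, Large aperiodic semigroups, *Int. J. Found. Comput. Sci.* 26 (2015), 913–931; arXiv:1401.0157.
5. J. Brzozowski and M. Szykuła, Syntactic complexity of suffix-free languages, arXiv:1412.2281.
6. J. Brzozowski, M. Szykuła and Y. Ye, Syntactic complexity of regular ideals, *Theory Comput. Syst.* 62 (2018).
7. J. Brzozowski and Y. Ye, Syntactic complexity of ideal and closed languages, arXiv preprint, October 2010.
8. N. Buchbinder, J. Naor and R. Schwartz, Simplex partitioning via exponential clocks and the multiway cut problem, *Proc. STOC* 2013.
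9. S. Iván and J. Nagy-György, On nonpermutational transformation semigroups with an application to syntactic complexity, arXiv:1402.7289.
10. A. Maróti, On the orders of primitive groups, *J. Algebra* 258 (2002), 631–640.
11. J. Radhakrishnan, An entropy proof of Bregman's theorem, *J. Combin. Theory Ser. A* 77 (1997), 161–164.
12. P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, *Proc. SODA* 2012.
13. M. P. Schützenberger, On finite monoids having only trivial subgroups, *Information and Control* 8 (1965), 190–194.
14. M. Szykuła and J. Wittnebel, Syntactic complexity of bifix-free languages, arXiv:1604.06936.
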